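# Exact Dead Gate Elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical host of a hybrid program often uses only some of the outcomes of a quantum circuit. A gate is dead if deleting it leaves the distribution of these outcomes unchanged, and existing passes recognize such gates by sufficient conditions. We give an algorithm that recognizes all of them in circuits of Clifford gates and independently parametrized Pauli rotations, allowing initialized qubits, mid-circuit measurements, resets and Pauli feed-forward. With $r$ initialized and $d$ discarded qubits, it runs in randomized time $2^{\min(r,d)}$ times a polynomial. We prove that the resulting circuit has the fewest parametrized rotations among all equivalent circuits whose angles are affine in the original ones. We also prove that deadness is coNP-complete in general, and that the exponent cannot be made sublinear unless the exponential time hypothesis fails.

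## 1 Introduction

In a hybrid program, a classical host calls quantum circuits and processes their measurement outcomes. Some outcomes may have no influence on the result of the host, and ancilla qubits are usually never read. Chen, Mendl and Seidl [6] call a gate *dead* if its removal preserves the distribution of the remaining outcomes. Their algorithm applies three local rules at the end of a static circuit and takes quadratic time. They leave dynamic circuits open. A subsequent analysis infers from the host program which outcomes are unused [5].

Even when the unused outcomes are known, however, a gate can be dead for reasons that involve both ends of the circuit.

**Example 1.** In the following circuit, $q_0$ starts in an unknown state.

```
q0: ──────R_X(θ)──⊕──  measured and used
                  │
q1: |0⟩─────H─────●──  discarded
```

The outcome of $q_0$ is masked by a uniformly random bit, so the rotation is dead. The rules of [6] stop at the CNOT. A backward commutation test keeps the rotation, because its axis anticommutes with the propagated observable $Z_0X_1$. Constant propagation keeps it too, because it acts on an unknown state.

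Several existing methods go beyond local rules. PCOAST [17] and commutation-aware light cones [8, 19] use the commutation of Pauli operators to find operations that cannot affect a measurement. Quantum constant propagation [7, 10] exploits known inputs, also in dynamic circuits. These methods give sufficient conditions. The expansion of Nemkov et al. [16] is exact, but its cost is exponential in the number of rotations. Optimal rotation counts are known [20, 21] when the whole linear map must be preserved and the competing circuit is again a Clifford circuit that uses each parameter once. Those results do not take discarded outcomes into account.

In this paper, we solve the problem exactly for circuits of Clifford gates and rotations with independent angles. Let $r$ be the number of initialized qubits and $d$ the number of discarded ones, counted after deferring measurements and resets.

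- Our main result, Theorem 5, produces an equivalent circuit with no dead gate in randomized time $2^{\min(r,d)}\,\mathrm{poly}$. This is polynomial for logarithmically many discarded qubits, even if all qubits start in $|0\rangle$ and arbitrarily many mid-circuit outcomes are used.
- The circuit produced has the minimum number of parametrized rotations under affine changes of angles, whatever fixed gates and ancillas a competitor uses (Theorem 4).
- For static circuits with arbitrary input, the setting of [6], a deterministic pass that is linear in the gate count finds every dead gate (Theorem 3).
- Deadness is coNP-complete, and time $2^{o(\min(r,d))}\,\mathrm{poly}$ is impossible under the exponential time hypothesis (Theorem 6).

Section 4 applies the method to instances that can be analyzed by hand.

## 2 Preliminaries

We assume familiarity with Pauli strings and Clifford gates. This section fixes the circuit model and the notation.

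**Definition 1 (Circuit).** A circuit $C$ on $n$ qubits is a sequence of $|C|$ gates, each acting on at most three qubits. A gate is a Clifford gate or a rotation $R_P(\theta_j)=e^{-i\theta_jP/2}$ about a Pauli string $P$. Each of the $m$ rotations has its own real angle $\theta_j$.

- At the input, a qubit is *fresh* (in state $|0\rangle$) or *open* (unknown).
- At the output, a qubit is *valid* (measured in the $Z$ basis and used), *kept* (passed on unmeasured), or *dead* (discarded).

There are $r$ fresh and $d$ dead qubits, and we put $\kappa=\min(r,d)$. As in [6], $C-g$ is $C$ with the gate $g$ deleted.

Dynamic circuits fit this definition by deferred measurement:

- A mid-circuit measurement becomes a CNOT onto a new fresh qubit. That qubit is valid if the host uses the outcome, and dead otherwise.
- A Pauli gate conditioned on the outcome becomes a Pauli gate controlled by that qubit.
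- A reset becomes a SWAP with a new qubit that is fresh and dead.

Deleting one of these gates deletes the corresponding dynamic operation, where a deleted measurement reports $0$.

We write $\sigma(x)$ for the Hermitian Pauli string with binary vector $x\in\mathbb F_2^{2n}$. The symplectic form $\langle x,x'\rangle$ is $1$ exactly when $\sigma(x)$ and $\sigma(x')$ anticommute. Inequalities between binary vectors are componentwise, and $e_j$ is the $j$-th unit vector.

**Definition 2 (Pauli form).** Moving all Clifford gates to the end gives
$$C=K\,R_{P_m}(\theta_m)\cdots R_{P_1}(\theta_1),\qquad P_j=\pm\sigma(p_j),$$
with $K$ Clifford. An *observable* is a Pauli string that is $I$ on dead qubits and $I$ or $Z$ on valid ones. Let $B\subseteq\mathbb F_2^{2n}$ be the space of vectors of the strings $K^\dagger OK$, for observables $O$. Let $A$ be the span of the vectors of $Z_q$, for fresh $q$.

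All of this can be computed in polynomial time. Finally, $\iota$ denotes the isometry that adjoins the fresh qubits in state $|0\rangle$ to the open ones.

## 3 Method

We first extend the notions of [6] to fresh and kept qubits.

**Definition 3 (Equivalence, dead gate).** Two circuits are *equivalent* if they produce the same joint state of valid outcomes and kept qubits, for all angles and all states of the open qubits. A gate $g$ is *dead* if $C$ and $C-g$ are equivalent, and *live* otherwise.

The observables span the operators that can be measured on this joint state. Equivalence therefore means that $\iota^\dagger C^\dagger OC\iota$ is the same function of $\theta$ in both circuits, for every observable $O$. We describe these functions by the expansion of [16].

**Definition 4 (Candidate, path).** For $x\in\mathbb F_2^{2n}$ and $s\in\mathbb F_2^m$, put
$$x_j=x+\sum_{l>j}s_lp_l\quad(0\le j\le m),\qquad a_j(x,s)=\langle p_j,x_j\rangle\quad(1\le j\le m).$$
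The pair $(x,s)$ is a *candidate* if $x\in B$ and $x_0\in A^\perp$. A candidate is a *path* if $s\le a(x,s)$.

The candidates form a linear space, and $a$ is a linear map. For $s\le a$, define the monomial
$$\mu_{a,s}(\theta)=\prod_{j:\,a_j=1}(\cos\theta_j)^{1-s_j}(\sin\theta_j)^{s_j}.$$
These $3^m$ functions are linearly independent.

**Lemma 1.** Let $R=R_{P_m}(\theta_m)\cdots R_{P_1}(\theta_1)$. For every $x\in\mathbb F_2^{2n}$,
$$\iota^\dagger R^\dagger\sigma(x)R\,\iota=\sum_{s:\ s\le a(x,s),\ x_0\in A^\perp}\pm\,\mu_{a(x,s),s}(\theta)\;\bar\sigma(x_0+A),\tag{1}$$
where $\bar\sigma(x_0+A)$ is the restriction of $\sigma(x_0)$ to the open qubits. Different terms have different monomials, and different cosets in $A^\perp/A$ have different restrictions.

*Proof.* Conjugation by the $j$-th rotation fixes $\sigma(x_j)$ if $a_j=0$. If $a_j=1$, it gives $\cos\theta_j\,\sigma(x_j)\pm\sin\theta_j\,\sigma(x_j+p_j)$. Apply this for $j=m,\dots,1$, and let $s_j=1$ record the choice of the sine term. The vector $s$ can then be read off the monomial.

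If $x_0\notin A^\perp$, then $\sigma(x_0)$ has an $X$ or $Y$ on a fresh qubit, and $\iota^\dagger\sigma(x_0)\iota=0$. Otherwise this operator is the restriction to the open qubits, which forgets exactly the component in $A$. ∎

Since no terms cancel, deadness becomes a question about the existence of paths. For a Clifford gate $g$, we need some notation. Suppose that $g$ is preceded by exactly $j$ rotations, and let $K_g$ be the product of the Clifford gates before it. The operators in
$$\mathcal S_g=\{K_g\sigma(\delta)K_g^\dagger:\ \delta\in A,\ \langle\delta,p_l\rangle=0\text{ for all }l\le j\}$$
fix the state entering $g$. Call a Pauli string $\pi$ on the qubits of $g$ *harmless* if $\pi g^\dagger\pi g\in\mathcal S_g$. This can be tested in polynomial time.

A candidate determines, up to sign, a Pauli string at the position just after $g$. For a candidate of $C$ it is $gK_g\sigma(x_j)K_g^\dagger g^\dagger$, and for a candidate of $C-g$ it is $K_g\sigma(x_j)K_g^\dagger$. Its restriction to the qubits of $g$ is the *pattern* of the candidate. Prescribing the pattern imposes at most six affine conditions.

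**Theorem 1 (Characterization of dead gates).**

(a) The $j$-th rotation is dead if and only if no path has $a_j=1$.

(b) A Clifford gate $g$ is dead if and only if every path of $C$ and every path of $C-g$ has a harmless pattern.

*Proof.* (a) Deleting the rotation means setting $\theta_j=0$, so it is dead exactly when the output does not depend on $\theta_j$. By Lemma 1, this holds exactly when no path has a monomial containing $\theta_j$.

(b) Write $C=C_2\,g\,C_1$. For an observable $O$, Lemma 1 without fresh qubits expands $C_2^\dagger OC_2$ as a sum of terms $\pm\mu Q$ with distinct monomials $\mu$. Call a string $Q$ *reachable* if it occurs for some $O$. Put $E(Q)=\iota^\dagger C_1^\dagger QC_1\iota$. The angles of $C_1$ and $C_2$ are disjoint, so
$$g\text{ is dead}\iff E(g^\dagger Qg)=E(Q)\text{ for all reachable }Q.\tag{2}$$

Let $Q$ restrict to $\pi$ on the qubits of $g$, and put $D=\pi g^\dagger\pi g$. Then $g^\dagger Qg=QD$. If $\pi$ is harmless, then $DC_1\iota=C_1\iota$, and the equality in (2) holds.

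Let $\pi$ not be harmless, and suppose that $E(QD)=E(Q)\neq0$. The two expansions (1) for $C_1$ then share a term, with the same $s$, the same $a$ and the same coset. Their starting vectors differ by the vector $\delta$ of $K_g^\dagger DK_g$. Hence $\langle\delta,p_l\rangle=0$ for $l\le j$, and $\delta\in A$. So $D=\lambda S$ for some $S\in\mathcal S_g$ and some scalar $\lambda$. It follows that $E(QD)=\lambda E(Q)$, so $\lambda=1$ and $\pi$ is harmless, a contradiction.

For such $\pi$, the equality in (2) therefore holds exactly when both sides vanish. By Lemma 1, this says that $Q$ continues neither to a path of $C$ nor to a path of $C-g$. ∎

To use Theorem 1, we must search for paths without enumerating them. The next lemma is the algebraic tool for this.

**Definition 5 (Isolable system).** Let $\ell(z)=Mz+c$ be an affine map from $\mathbb F_2^N$ to itself, and let $Lz=b$ be $k$ linear equations. The system
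$$z\le\ell(z),\qquad Lz=b\tag{3}$$
is *isolable* if it has no solution, or if for some $y\in\mathbb F_2^N$ the linear system
$$z_j=y_j\ell_j(z)\quad(1\le j\le N),\qquad Lz=b\tag{4}$$
has exactly one solution.

**Lemma 2.** There is a randomized test with running time $2^k\,\mathrm{poly}(N,k)$ that never accepts an unsolvable system (3), and accepts a solvable isolable one with probability at least $1/2$.

*Proof.* Consider the polynomial
$$\Psi(y)=\sum_{z:\,Lz=b}\ \prod_{j=1}^N\bigl(1+z_j+y_j\ell_j(z)\bigr)\ \in\ \mathbb F_2[y_1,\dots,y_N].$$
If $z_j=1$ and $\ell_j(z)=0$, then the $j$-th factor is zero. So $\Psi=0$ if (3) is unsolvable. At a binary point $y$, the value $\Psi(y)$ is the parity of the number of solutions of (4). So $\Psi\ne0$ if (3) is solvable and isolable.

Let $\mathbb F$ be the smallest field of characteristic two with at least $4N$ elements. Choose $y\in\mathbb F^N$ uniformly, and put $\Delta=\operatorname{diag}(y)$. We accept if $\det(I+\Delta M)\neq0$ and $\Psi(y)\ne0$. The determinant is a nonzero polynomial, since it equals $1$ at $y=0$. A nonzero polynomial of degree at most $2N$ vanishes at $y$ with probability at most $2N/|\mathbb F|\le1/2$ [18]. It remains to evaluate $\Psi(y)$ when the determinant is nonzero.

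*Step 1: encoding the equations.* Let $\mathcal R=\mathbb F[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$, and let $\mathfrak m$ be the ideal generated by the $t_i$. Then $\mathfrak m^{k+1}=0$, and every $\gamma\in1+\mathfrak m$ satisfies $\gamma^2=1$. Such elements can thus be raised to exponents in $\mathbb F_2$. Put
$$\beta_0=\prod_i(1+t_i)^{1+b_i},\qquad\beta_j=\prod_i(1+t_i)^{L_{ij}}\quad(1\le j\le N).$$
The coefficient of $t_1\cdots t_k$ in $\beta_0\prod_j\beta_j^{z_j}$ is $\prod_i(1+b_i+(Lz)_i)$, the indicator of $Lz=b$. Hence $\Psi(y)$ is the coefficient of $t_1\cdots t_k$ in $\beta_0\Sigma$, where
$$\Sigma=\sum_{z\in\mathbb F_2^N}\ \prod_{j=1}^N\beta_j^{z_j}\bigl(1+z_j+y_j\ell_j(z)\bigr).$$

*Step 2: a fixed point.* We compute $\alpha_j,\gamma_j\in1+\mathfrak m$ with
$$\alpha_j=\beta_j\prod_l\gamma_l^{M_{lj}},\qquad\gamma_j=1+y_j+y_j\alpha_j.\tag{5}$$
Write $\gamma_j=1+h_j$, and take the first equation as the definition of $\alpha_j$. Expanding it gives
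$$1+\alpha_j=(1+\beta_j)+(M^{\mathsf T}h)_j+\rho_j(h),$$
where $\rho_j(h)$ is a sum of products of at least two of the elements $1+\beta_j,h_1,\dots,h_N\in\mathfrak m$. Since $\det(I+\Delta M^{\mathsf T})=\det(I+\Delta M)\ne0$, the second equation is equivalent to
$$h=(I+\Delta M^{\mathsf T})^{-1}\Delta\,\bigl(1+\beta_j+\rho_j(h)\bigr)_{j=1}^N .$$
If $h\equiv h'$ modulo $\mathfrak m^i$, then $\rho_j(h)\equiv\rho_j(h')$ modulo $\mathfrak m^{i+1}$. Iterating the right-hand side from $h=0$ therefore reaches a fixed point within $k$ steps. Each step uses $O(N^2)$ ring operations, because $\rho_j(h)$ is obtained from $\alpha_j$.

*Step 3: reduction to a determinant.* By the first equation of (5),
$$\prod_j\beta_j^{z_j}=\prod_j\gamma_j^{c_j}\cdot\prod_j\alpha_j^{z_j}\gamma_j^{\ell_j(z)}.$$
Put $y_j'=y_j\alpha_j\gamma_j$. For all $u,v\in\mathbb F_2$ we have
$$\alpha_j^{u}\gamma_j^{v}\,(1+u+y_jv)=1+u+y_j'v.$$
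Indeed, for $(u,v)=(0,0),(1,0),(1,1)$, both sides equal $1$, $0$ and $y_j'$, respectively. For $(0,1)$, the identity reads $\gamma_j(1+y_j+y_j\alpha_j)=1$, which is $\gamma_j^2=1$ by (5). Consequently,
$$\Sigma=\prod_j\gamma_j^{c_j}\cdot\sum_{z\in\mathbb F_2^N}\prod_j\bigl(1+z_j+y'_j\ell_j(z)\bigr).$$
The inner product is a polynomial of degree at most $N$ in $z$. In characteristic two, summing over $\mathbb F_2^N$ annihilates every monomial that misses a variable. Only the coefficient of $z_1\cdots z_N$ remains. It is the permanent of $I+\operatorname{diag}(y')M$, which equals the determinant in characteristic two. Thus
$$\Sigma=\prod_j\gamma_j^{c_j}\cdot\det\bigl(I+\operatorname{diag}(y')M\bigr).\tag{6}$$

Modulo $\mathfrak m$, this matrix is the invertible matrix $I+\Delta M$. Gaussian elimination therefore always finds a unit pivot, and a unit $u$ with constant term $u_0$ has inverse $u/u_0^2$. In total we use $O(kN^2+N^3)$ ring operations. A product in $\mathcal R$ is a subset convolution and takes $O(k^22^k)$ field operations [2]. ∎

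Few fresh qubits lead directly to a system (3) with few equations. To exploit few dead qubits, we need a symplectic property. Let
$$W=\{(a(x,s),s):(x,s)\text{ is a candidate}\}\subseteq\mathbb F_2^{2m},$$
and equip $\mathbb F_2^{2m}$ with the form $\omega((a,s),(a',s'))=a\cdot s'+a'\cdot s$.

**Lemma 3.** If $d=0$, then $W^\perp\subseteq W$.

*Proof.* Take any two pairs $(x,s)$ and $(x',s')$. From $x_{j-1}=x_j+s_jp_j$ we obtain
$$\langle x_{j-1},x'_{j-1}\rangle=\langle x_j,x'_j\rangle+a_js'_j+a'_js_j.$$
Summing over $j$ shows that
$$\Gamma=\{(x,\,x_0,\,(a(x,s),s)):x\in\mathbb F_2^{2n},\ s\in\mathbb F_2^m\}$$
is isotropic for the sum of the three forms. Its dimension $2n+m$ is half that of the ambient space, so $\Gamma^\perp=\Gamma$.

The space $W$ is the projection of $\Gamma\cap(B\oplus A^\perp\oplus\mathbb F_2^{2m})$ to the last component. So $w\in W^\perp$ implies $(0,0,w)\in\Gamma+(B^\perp\oplus A\oplus0)$. That is, $(x,x_0,w)\in\Gamma$ for some $x\in B^\perp$ and $x_0\in A$.

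Without dead qubits, a string that commutes with all observables is a product of $Z$ operators on valid qubits. Hence $B^\perp\subseteq B$. Since also $A\subseteq A^\perp$, we conclude that $w\in W$. ∎

**Theorem 2 (Path search).** Whether some path satisfies $k_0$ given affine conditions can be decided in time $2^{\kappa+k_0}\,\mathrm{poly}(n,|C|,k_0)\log(1/\varepsilon)$, for $0<\varepsilon\le1/2$. A positive answer is always correct, and an existing path is missed with probability at most $\varepsilon$.

*Proof.* We express the question as an isolable system in two ways, with at most $r+k_0$ and at most $d+k_0$ equations. Repeating the test of Lemma 2 on the system with fewer equations proves the claim.

*Few fresh qubits.* Let $z$ consist of $s$ and the coordinates of $x$ in a basis of $B$. The component of $\ell$ is the constant $1$ for a coordinate of $x$, and $a_j(x,s)$ for $s_j$. The equations are the $r$ conditions expressing $x_0\in A^\perp$ and the $k_0$ given ones. The solutions of (3) are then the desired paths.

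Since $a_j$ depends only on $x$ and on the $s_l$ with $l>j$, the equations $z_j=y_j\ell_j(z)$ have exactly one solution for each $y$. If $z$ solves (3), it solves (4) with $y=z$. So the system is isolable.

*Few dead qubits.* Declare all dead qubits valid, and let $\widetilde W$ be the space $W$ of the resulting circuit. The candidates of $C$ that satisfy the given conditions are cut out of the new candidates by $d+k_0$ affine equations. If there are none, we answer no. Otherwise their image is an affine subspace $T\subseteq\widetilde W$ of codimension at most $d+k_0$. Let $T_0$ be its direction space. We seek $(a,s)\in T$ with $s\le a$.

By Lemma 3, $\widetilde W^\perp$ is isotropic. Extend it to a subspace $\Lambda=\Lambda^\perp$. Then $\dim\Lambda=m$ and $\Lambda\subseteq\widetilde W$. For $y\in\mathbb F_2^m$, define
$$f^y(a,s)=(s_j+y_ja_j)_{j=1}^m,\qquad\Lambda_y=\Lambda\cap\ker f^y.$$
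Note that $s\le a$ holds exactly when $f^y(a,s)=0$ for some $y$.

We use the following exchange step. Let $0\ne u\in\Lambda_y$. Then $a_j(u)=1$ for some $j$, and we claim that for $y'=y+e_j$,
$$\Lambda_{y'}=\{w\in\Lambda_y:a_j(w)=0\}.\tag{7}$$
The inclusion from right to left is clear. Conversely, if $w\in\Lambda_{y'}$, then $f^y(w)=a_j(w)e_j$. Hence
$$0=\omega(u,w)=\sum_la_l(u)f_l^y(w)=a_j(w),$$
which proves (7).

The step lowers $\dim\Lambda_y$, so at most $m$ steps yield $y^\circ$ with $\Lambda_{y^\circ}=0$. As coordinates of $w\in\widetilde W$, we may therefore take the coordinates of $w+\Lambda$ in $\widetilde W/\Lambda$ together with $z_j=f_j^{y^\circ}(w)$. The component of $\ell$ is $1$ for a coordinate of the quotient, and $a_j(w)$ for $z_j$. The equations describe $T$. Since $z_j\le a_j$ is equivalent to $s_j\le a_j$, the system (3) expresses our question. Each system (4) prescribes a coset of $\Lambda$ and requires $w\in T$ and $f^y(w)=0$ for one vector $y$. Every choice of coset and of $y$ occurs.

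Suppose that (3) is solvable. Among all pairs $(w,y)$ with $w\in T$ and $f^y(w)=0$, choose one with $\dim(\Lambda_y\cap T_0)$ minimal. Assume that this intersection contains some $u\ne0$, and apply the exchange step to $u$. By (7), $\Lambda_{y'}\cap T_0$ is strictly smaller. Both $w$ and $w+u$ lie in $T$, and
$$f^{y'}(w)=a_j(w)e_j,\qquad f^{y'}(w+u)=(a_j(w)+1)e_j.$$
One of these vanishes, contradicting minimality. So $\Lambda_y\cap T_0=0$, and $w$ is the only element of $T\cap\ker f^y$ in its coset of $\Lambda$. The system is isolable. ∎

When $\kappa=0$, there are simpler tests that need no randomness.

**Theorem 3 (Deterministic cases).**

(a) If $r=0$, all dead gates can be found in time $O(n|C|+n^3)$. They can be deleted together, and no dead gate remains afterwards.

(b) If $d=0$, the $j$-th rotation is dead if and only if $a_j$ vanishes on all candidates. This can be decided by Gaussian elimination.

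*Proof.* (a) Without fresh qubits, the map $E$ in (2) is injective, and every reachable string continues to a path. So a gate is dead exactly when it commutes with all strings reachable just after it. For a rotation, this refers to its axis. It suffices to test commutation on a basis of the binary span $V$ of these strings.

We compute $V$ from the last gate to the first, starting with the observables. A dead gate leaves the reachable strings unchanged, and a live Clifford gate conjugates them. A live rotation about $P$ retains them and adds $PQ$ for every reachable $Q$ that anticommutes with $P$. There is at least one such $Q$, so the new space is spanned by $V$ and $P$.

A dead gate leaves each propagated observable unchanged. All dead gates can therefore be deleted together, and the other gates see the same reachable strings as before.

We store bases of $V$ and $V^\perp$. Testing a gate, conjugating both bases, and checking whether an axis lies in $V$ each cost $O(n)$. The space $V$ grows at most $2n$ times, at cost $O(n^2)$ each time.

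(b) If $a_j$ vanishes on all candidates, Theorem 1 applies. Otherwise choose $(a,s)\in W$ with $a_j=1$ and with maximal support of $a$. Let $U$ be the projection of $W$ to its first component. By maximality, no nonzero vector in $U$ has support disjoint from that of $a$.

Taking orthogonal complements for the dot product, we can therefore write $s=s'+t$ with $s'\le a$ and $t$ orthogonal to $U$. Then $(0,t)\in W^\perp\subseteq W$ by Lemma 3. So $(a,s')\in W$, and it comes from a path with $a_j=1$. ∎

Next we show that, besides deadness, only one kind of redundancy among rotations exists. It is the familiar fusion of rotations [1, 12, 23], here in the presence of fresh qubits.

**Definition 6 (Class).** Rotations $j$ and $k$ are in the same *class* if $p_j+p_k\in A$ and $a(0,e_j)=a(0,e_k)$. We write $\nu(C)$ for the number of classes that contain a live rotation.

**Theorem 4 (Optimal number of rotations).**

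(a) The output is preserved if each class is replaced by its first rotation, with a signed sum of the angles of the class as its angle. The signs can be computed in polynomial time.

(b) Suppose that a procedure has the same output as $C$ for all angles and inputs, and depends on $\theta$ only through $N$ real affine functions. Then $N\ge\nu(C)$.

*Proof.* (a) Let $j<k$ be in one class, and put $\delta=p_j+p_k\in A$. The equality $a(0,e_j)=a(0,e_k)$ says that $P_k$ commutes with $P_l$ for $j\le l<k$, and that $\sigma(\delta)$ commutes with $P_l$ for $l<j$. In particular, $P_k=\epsilon P_j\sigma(\delta)$ with $\epsilon=\pm1$.

In the Pauli form, rotation $k$ can thus be moved to the position just before rotation $j$. The state at this position is fixed by $\sigma(\delta)$, so rotation $k$ acts on it as $R_{P_j}(\epsilon\theta_k)$. Replacing $(\theta_j,\theta_k)$ by $(\theta_j+\epsilon\theta_k,0)$ therefore preserves the output. This identity holds for all angles and can be applied repeatedly.

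(b) Let $J$ contain one live rotation from each of the $\nu(C)$ classes. If $N<|J|$, there is a nonzero $v\in\mathbb R^m$ supported on $J$ along which all $N$ affine functions are constant. Then $\sum_kv_k\,\partial/\partial\theta_k$ annihilates (1) for every $x\in B$.

Choose $j$ with $v_j\ne0$. By Theorem 1, there is a path $(x,s)$ with $a_j=1$, where $a=a(x,s)$. Consider the coefficient of
$$\mu_{a,s+e_j}\,\bar\sigma(x_0+A)$$
in the derivative of (1). The derivative of $\mu_{a',s'}$ with respect to $\theta_k$ is $\pm\mu_{a',s'+e_k}$ if $a'_k=1$, and zero otherwise. A contribution to our coefficient thus needs some $k\in J$ and a path $(x,s')$ with the same $a$, the same coset, and $s+s'=e_j+e_k$.

By linearity, this implies $a(0,e_j)=a(0,e_k)$ and $p_j+p_k\in A$. So $j$ and $k$ are in one class, which forces $k=j$ and $s'=s$. The coefficient is $\pm v_j\neq0$, a contradiction. ∎

*Remark 1.* The procedure in (b) may use arbitrary fixed gates, ancillas, measurements and classical postprocessing. It may also feed one parameter into many gates. If all qubits are open and kept, equivalence is equality up to a global phase. For unitary circuits, (b) thus removes from the optimality theorem of [21] the assumption that each parameter enters at most one gate of the competitor. The authors of [21] suspected this assumption to be unnecessary.

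Algorithm 1 combines these results.

> **Algorithm 1: Exact dead gate elimination**
>
> **Data:** a circuit $C$. **Result:** a circuit $C_{opt}$.
>
> 1. Obtain $C_{opt}$ from $C$ by fusing each class as in Theorem 4(a). Treat each signed sum as one new angle.
> 2. While Theorems 1 and 2 report a dead gate $g$ of $C_{opt}$, set $C_{opt}\gets C_{opt}-g$.

**Theorem 5 (Algorithm 1 is exact and optimal).** For $0<\varepsilon\le1/2$, Algorithm 1 runs in time
$$2^{\min(r,d)}\,\mathrm{poly}(n,|C|)\,\log(1/\varepsilon).$$
With probability at least $1-\varepsilon$, its result is equivalent to $C$, contains no dead gate, and has exactly $\nu(C)$ rotations. No equivalent circuit with angles affine in $\theta$ has fewer parametrized rotations.

*Proof.* The loop tests $O(|C|^2)$ gates. By Theorem 1, each test needs a constant number of path searches with $k_0\le6$. Running each search with error $\varepsilon/O(|C|^2)$ gives the time and error bounds.

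Assume that all searches answer correctly. Then every step preserves the output, and the loop ends only when no gate is dead. The angles after line 1 are independent, because they involve disjoint sets of parameters. A rotation is dead exactly when the output does not depend on its angle, and no deletion changes this property. So one rotation remains for each class containing a live rotation. Theorem 4(b) gives the last claim. ∎

The exponential factor is unlikely to be avoidable. By the sparsification lemma [11], the randomized exponential time hypothesis (ETH) implies that 3-SAT with $k$ clauses has no bounded-error algorithm with running time $2^{o(k)}$.

**Theorem 6 (Lower bound).** Deciding whether a given gate is dead is coNP-complete. Under the randomized ETH, it cannot be done in time $2^{o(\kappa)}\,\mathrm{poly}(n,|C|)$. Both statements remain true if all qubits are fresh.

*Proof.* By Theorem 1, a path certifies that a gate is live, so the problem is in coNP.

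Take a 3-CNF formula with variables $v_1,\dots,v_h$ and $k$ clauses. Use qubits $q_0,\dots,q_h$ that are open and valid, and qubits $c_1,\dots,c_k$ that are fresh and dead. For a literal $\lambda$, put $X_\lambda=X_u$ if $\lambda=v_u$, and $X_\lambda=X_0X_u$ if $\lambda=\neg v_u$. The circuit applies, in this order:

1. a rotation about $X_0$;
2. a rotation about $X_\lambda X_{c_i}$ for each occurrence of a literal $\lambda$ in clause $i$;
3. for each $i$, a Hadamard gate on $c_i$ and a CNOT from $c_i$ to $q_0$.

The space $B$ consists of the strings
$$\Bigl(Z_0\prod_iX_{c_i}\Bigr)^{b_0}\prod_{u=1}^hZ_u^{b_u},\qquad b\in\mathbb F_2^{h+1}.$$
All axes commute, so $a$ depends only on $b$. We have $a_1=b_0$. When $b_0=1$, the entry of $a$ for an occurrence of $\lambda$ is the truth value of $\lambda$ under $v_u=b_u$.

The condition $x_0\in A^\perp$ says that, in each clause, the entries of $s$ sum to $b_0$. For $b_0=1$, this can be met with $s\le a$ exactly when every clause contains a true literal. So the first rotation is live if and only if the formula is satisfiable. Since $r=d=k$, both bounds follow.

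If $q_0,\dots,q_h$ are fresh too, add a rotation about $X_\lambda$ in step 2 for each literal $\lambda$. A path with $a_1=1$ still yields a satisfying assignment. Conversely, given a satisfying assignment, set $s$ to $1$ on one true occurrence per clause. For the new rotation about $X_\lambda$, let the entry of $s$ be the parity of the chosen occurrences of $\lambda$. Set all other entries to $0$. All $X$ factors cancel, so this is a path, and still $\kappa=k$. ∎

*Remark 2.* Any circuit can be written with Clifford gates and rotations by fixed or repeated angles. Treating these angles as independent remains sound, but completeness and optimality then refer to the circuit with independent angles. A gate that is live in our sense is live for all angle values outside a set of measure zero, since its deletion changes a trigonometric polynomial. For special values such as $\pi/4$, exact circuit optimization is co-NQP-hard [13]. The SWAP rule of [6] relabels outputs and can be applied before Algorithm 1.

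With fresh qubits, dead Clifford gates must be deleted one at a time, as the next example shows.

**Example 2.** Add to Example 1 a second qubit that is fresh and dead, with its own Hadamard gate and CNOT onto $q_0$. Each CNOT is dead, since the other one already makes the outcome uniform. Deleting both makes the outcome depend on the input. This is why Algorithm 1 tests again after every deletion.

## 4 Evaluation

We examine three settings analytically. We have not implemented the algorithm and report no experiments.

*A dynamic circuit.* On one open qubit, apply $R_X(\theta_1)$, a measurement whose outcome is discarded, $R_Z(\theta_2)$, $R_X(\theta_3)$, and a valid measurement. Here $r=d=1$. The discarded measurement eliminates every term that reaches it with an $X$ or $Y$, so the observable $Z$ propagates to
$$\cos\theta_3\,(\cos\theta_1\,Z\pm\sin\theta_1\,Y).$$
Thus $R_Z(\theta_2)$ is dead. The discarded measurement is live, since deleting it as well would make the output depend on $\theta_1+\theta_3$ instead. The analysis therefore accounts for the side effect that [6] names as an obstacle for dynamic circuits.

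*A family with an unbounded gain.* Take the circuit of Theorem 6 for the formula $(v_1)\wedge(\neg v_1)$, so that $\kappa=2$. Replace its first rotation by $m-2$ rotations on $q_0$ that alternate between the axes $Z$ and $X$ and end with $X$.

The rules of [6] remove nothing, because the only gate at the end of the circuit is a CNOT with a valid target. The backward commutation test from the proof of Theorem 3(a) keeps all $m$ rotations. The input of $q_0$ is unknown, and no two rotations are in one class.

However, the formula is unsatisfiable. Every path therefore has $b_0=0$, has $s=0$ on both clause rotations, and reaches the first $m-2$ rotations as $I$ or $Z_1$. These rotations are all dead. The path with observable $Z_1$ and $s=0$ shows that both clause rotations are live. Algorithm 1 reduces the number of rotations from $m$ to the optimal value $2$.

*Wide circuits with few dead qubits.* The benchmarks of [6] include circuits with up to $100$ qubits, of which one, two or three are dead. With arbitrary inputs and independent angles, Theorem 3(a) is exact for them. If they are known to start in $|0\cdots0\rangle$, then $r=n$ but $\kappa\le3$. The exact test for a rotation then works in a ring $\mathcal R$ of dimension at most $16$ over $\mathbb F$, whatever the width and depth.

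## 5 Related works

Definition 3 extends that of [6] and is a form of partial equivalence [4]. The host analysis of [5] can supply the dead qubits for Algorithm 1. The test in Theorem 3(a) is essentially the known commutation test [8, 17, 19], and our contribution there is the proof that it is exact. Fusion of rotations appears in [1, 12, 17, 23], and the closest optimality results are [20, 21]. Recent work also treats equivalence checking for families of non-stabilizer circuits with measurements [14], and the reduction of optimization variables through conservation laws [24].

For one observable and a fully initialized input, Lemma 1 and the Boolean conditions on paths are due to Nemkov et al. [16]. They observe that these conditions are an instance of the NP-hard problem of solving quadratic Boolean systems, and ask for more efficient pruning.

The ring $\mathcal R$ and random evaluation in characteristic two come from multilinear monomial detection [15, 22]. Formula (6) is in the spirit of Lagrange–Good inversion [25]. The exchange step (7) is standard for isotropic systems [3], and its use to isolate a solution parallels an argument for formulas of small deficiency [9].

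## 6 Conclusion and future works

For circuits of Clifford gates and rotations with independent angles, dead gates can be eliminated exactly, also in the presence of initialization, measurements, resets and Pauli feed-forward. The cost is exponential only in the smaller of the numbers of fresh and dead qubits, and the exponent is optimal up to a constant factor under the ETH. Together with fusion, the elimination minimizes the number of parametrized rotations under affine changes of angles.

The result contains no dead Clifford gate, but its number of Clifford gates need not be minimal. It remains open whether Theorem 2 can be derandomized, and how far exactness extends to shared angles and to classically controlled non-Pauli gates. An implementation would also have to reduce the polynomial factor, which we have not optimized.
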